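\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[hmargin=1.5in, vmargin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{centralizer}{Centralizer Theorem}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}[1]{\medskip\paragraph{{\bf #1}}}

\title[Right-angled Artin groups and the lantern relation]{Right-angled Artin groups, mapping class groups, and the lantern relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay, Leininger, and Margalit showed that, outside a few cases of low complexity, mapping class groups of compact orientable surfaces are not abstractly commensurable with right-angled Artin groups. We give a short, elementary proof with no division into cases by genus. In place of rigidity theorems, it uses the description of centralizers in a right-angled Artin group, the lantern relation, and the transfer.
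\end{abstract}

\maketitle

Right-angled Artin groups often serve as models for mapping class groups. Dehn twists commute when their curves are disjoint, just as the generators of a right-angled Artin group commute when their vertices are adjacent, and Koberda \cite{koberda} showed that high powers of finitely many twists do generate a right-angled Artin group. The model leaves out the relations that disappear when we pass to powers, such as the lantern relation. In this note we use the fact that the lantern relation can still be seen in every subgroup of finite index to tell the two classes of groups apart.

\medskip

A right-angled Artin group is generated by the vertices of a finite graph, subject only to the relations that adjacent vertices commute. We write $S_{g,n}$ for the closed, connected, orientable surface of genus $g$ with $n$ marked points, and $\Mod(S_{g,n})$ for its group of orientation-preserving mapping classes, which may permute the marked points. Two groups are abstractly commensurable if they have isomorphic subgroups of finite index.

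The theorem below was proved by Koberda \cite{koberda} for $g \geq 2$ and $(g,n) \neq (2,0)$, and by Clay, Leininger, and Mangahas \cite[Proposition 7.2]{mangahas} for $S_{2,0}$, with a method that also handles spheres with at least six marked points. The full statement is due to Clay, Leininger, and Margalit \cite[Theorem 1]{clm}. Their proof rests on the computation of the abstract commensurator of the mapping class group, by Ivanov \cite{ivanov}, Korkmaz \cite{korkmaz}, and others, and on Kerckhoff's solution of the Nielsen realization problem \cite{kerckhoff}.

Stronger conclusions are known for braid groups. Huang, Jankiewicz, and Przytycki \cite{hjp} (for four strands) and Haettel \cite{haettel} (for four or more) used the geometry of flats in cube complexes to show that these groups are not virtually cocompactly cubulated. The revised version of a preprint of Wu and Ye \cite{wuye} announces that pure braid groups are not virtually special; we have not seen that argument, and nothing below depends on it.

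\begin{theorem}
\label{thm:main}
If $g,n \geq 0$ and $3g+n \geq 5$, then $\Mod(S_{g,n})$ is not abstractly commensurable with a right-angled Artin group.
\end{theorem}

We will show that a commensurability would produce a homomorphism from the centralizer of a Dehn twist to $\Z$ that is nonzero on that twist and zero on all the other twists. The lantern relation forbids this. The homomorphism comes from the following lemma, in which, as everywhere below, $C(s)$ denotes the centralizer of $s$ in the right-angled Artin group $A$.

\begin{mainlemma}
Let $t$ be a nontrivial element of a right-angled Artin group $A$. There is an infinite cyclic subgroup $Z \leq A$ and a homomorphism $\rho : C(t) \to Z$ such that $\rho(t) \neq 1$ and
\[ C(s) \subseteq C(\rho(s)) \quad \text{for all } s \in C(t). \]
\end{mainlemma}

For the proof we recall a theorem of Servatius \cite[Section III]{servatius}. An element $t \neq 1$ of $A$ is cyclically reduced if it has minimal word length in its conjugacy class. Its support is the set of vertices in a shortest word for it. Let $V_1,\dots,V_r$ be the finest partition of the support in which vertices from different parts commute. Then $t = t_1 \cdots t_r$ with $1 \neq t_i \in \langle V_i \rangle$, and we call the $t_i$ the factors of $t$. Let $W$ be the set of vertices outside the support that commute with every vertex of the support.

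\begin{centralizer}
If $t \neq 1$ is cyclically reduced, then
\[ C(t) = Z_1 \times \cdots \times Z_r \times \langle W \rangle, \]
where $Z_i$ is an infinite cyclic subgroup of $\langle V_i \rangle$ containing $t_i$. In particular, the factors of $t$ are central in $C(t)$.
\end{centralizer}

\begin{proof}[Proof of the Main Lemma]
After conjugating, we may assume that $t$ is cyclically reduced. Let $\rho$ be the projection of $C(t)$ to $Z = Z_1$, so that $\rho(t) = t_1 \neq 1$.

Set $V' = V_2 \cup \dots \cup V_r \cup W$. The group $C(t)$ lies in $J = \langle V_1 \rangle \times \langle V' \rangle$, where $\rho$ is the first coordinate. So it suffices to show that $C(s) \subseteq C(s')$ for every nontrivial $s = (s',s'')$ in $J$. This statement is invariant under conjugation in $J$, so we may take $s$ to be shortest in its $J$-conjugacy class. Then $s$ is cyclically reduced, since killing the other vertices gives a retraction $A \to J$ that does not increase length. Each factor of $s$ is supported in $V_1$ or in $V'$. Hence $s'$ is a product of factors of $s$, and these are central in $C(s)$.
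\end{proof}

\medskip

We also need two standard facts about $S = S_{g,n}$, where $3g+n \geq 5$. By a curve we mean an isotopy class of essential simple closed curves, and we regard a curve as disjoint from itself. Recall from \cite[Section 3.3]{primer} that Dehn twists satisfy $fT_cf^{-1} = T_{f(c)}$, that twists about disjoint curves commute, and that for $m \neq 0$ a mapping class commutes with $T_c^m$ if and only if it fixes $c$.

\begin{fact}
\label{fact:finite}
Let $a$ and $c$ be distinct, disjoint curves. If $f \in \Mod(S)$ fixes every curve that is disjoint from at least one of $a$ and $c$, then $f$ has finite order.
\end{fact}

\begin{proof}
Extend $\{a,c\}$ to a pants decomposition $P$. Since $f$ fixes each curve of $P$, some positive power $f^k$ is a product $\prod_{p \in P} T_p^{e_p}$ \cite[Propositions 2.3 and 3.20]{primer}. Given $p \in P$, choose a curve $q$ that intersects $p$ and no other curve of $P$. Then $q$ is disjoint from $a$ or from $c$, so $q = f^k(q) = T_p^{e_p}(q)$. This forces $e_p = 0$ \cite[Proposition 3.2]{primer}.
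\end{proof}

\begin{fact}
\label{fact:lantern}
There is a curve $a$ such that $T_a$ or $T_a^2$ is a product of twists and inverse twists about curves that are disjoint from $a$ and different from $a$.
\end{fact}

\begin{proof}
A pants decomposition $P$ of $S$ has $2g-2+n \geq 2$ pairs of pants, so two different ones meet along a curve $x$. Gluing them along $x$ gives a four-holed sphere whose holes $c_1,\dots,c_4$ are marked points or curves of $P \setminus \{x\}$. As $S \neq S_{0,4}$, some hole is a curve $a$, which occurs once or twice among the $c_i$. The lantern relation \cite[Proposition 5.1]{primer} in this sphere reads
\[ T_{c_1}T_{c_2}T_{c_3}T_{c_4} = T_xT_yT_z, \]
where $y$ and $z$ are curves in the sphere that intersect $x$, and the twist about a marked point is trivial. The curves $x,y,z$ differ from $a$, and all the curves involved are disjoint from $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
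Suppose that $H$ is a finite-index subgroup both of $\Mod(S)$ and of a right-angled Artin group $A$. Shrinking $H$, we may assume that it is normal in $\Mod(S)$, say of index $m$, so that it contains every $T_c^m$. Take $a$ from Fact~\ref{fact:lantern}, and apply the Main Lemma to $t = T_a^m$. There are two steps.

The first step is to show that $\rho(T_c^m) = 1$ for every curve $c \neq a$ disjoint from $a$. If not, then $\rho(T_a^m)$ and $\rho(T_c^m)$ are nontrivial elements of the infinite cyclic group $Z$. They therefore have a common power $f$ of infinite order, which we may take to lie in $H$. If a curve $q$ is disjoint from $a$ or from $c$, then $T_q^m$ commutes with $T_a^m$ or with $T_c^m$. By the Main Lemma it commutes with $f$, and so $f(q) = q$. This contradicts Fact~\ref{fact:finite}.

The second step is to average $\rho$. Identify $Z$ with $\Z$. Let $G$ be the stabilizer of $a$ in $\Mod(S)$. Its normal subgroup $K = G \cap H$ has finite index and lies in $C(t)$; let $h_1,\dots,h_N$ be coset representatives. The transfer of $\rho|_K$ is a homomorphism $\tau : G \to \Z$ with
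\[ \tau(k) = \sum_{i=1}^N \rho(h_i k h_i^{-1}) \quad \text{for } k \in K. \]
(Explicitly, for $h \in G$ write $h_i h = k_i h_{\sigma(i)}$ with $k_i \in K$, and set $\tau(h) = \sum \rho(k_i)$; see \cite[Section III.9]{brown}.) For each curve $c$ disjoint from $a$ we obtain
\[ m\,\tau(T_c) = \sum_{i=1}^N \rho\big(T_{h_i(c)}^m\big). \]
Each $h_i$ fixes $a$. So the sum equals $N\rho(t) \neq 0$ when $c = a$, and by the first step it vanishes when $c \neq a$. This contradicts Fact~\ref{fact:lantern}.
\end{proof}

\medskip

The second step follows a known pattern. Putman \cite{putman} and Bridson \cite{bridson} showed that in genus at least three, powers of twists vanish in the rational homology of finite-index subgroups. The reason is that a twist has finite order in the abelianization of its own centralizer. Closer still is the surface lemma of \cite[Section 4.3]{hjp}, which plays the same role as our second step, for two-generator Artin groups. Recognizing a twist from its centralizer, as in the first step, is also a familiar technique from the work of Ivanov \cite{ivanov}. Our contribution is to combine these ideas with the projection $\rho$, which kills all the neighboring twists and so makes the argument work in every genus.

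\medskip

The hypothesis $3g+n \geq 5$ is used to find a lantern with an essential boundary curve. It is sharp, since the remaining groups $\Mod(S_{g,n})$ are finite or virtually free.

Both finite-index assumptions were used: the one in $A$ for the first step, and the one in $\Mod(S)$ for the second. In particular, we do not recover the results of \cite{clm} on subgroups of infinite index, nor the quasi-isometric version of Theorem~\ref{thm:main} given there.

\p{Surfaces with boundary} Let $S_{g,n}^b$ be the compact surface of genus $g$ with $n$ marked points and $b$ boundary components. Mapping classes are now required to fix the boundary pointwise. The next theorem, which includes the braid groups on at least four strands, is \cite[Theorem 3]{clm}. It is proved there using virtual cohomological dimension for $g \geq 2$ and a virtual splitting for $g \leq 1$. Here we only need to choose $\rho$ so that it avoids the center.

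\begin{theorem}
\label{thm:boundary}
If $g,n,b \geq 0$ and $3g+n+b \geq 5$, then $\Mod(S_{g,n}^b)$ is not abstractly commensurable with a right-angled Artin group.
\end{theorem}

\begin{proof}
Let $S = S_{g,n}^b$; we do not count boundary components as curves. Capping the boundary with once-marked disks gives a homomorphism $\Mod(S) \to \Mod(S_{g,n+b})$ whose kernel is generated by the boundary twists, and so is central \cite[Proposition 3.19]{primer}. Thus Fact~\ref{fact:finite} holds with the conclusion that a positive power of $f$ is central. Fact~\ref{fact:lantern} holds with the same proof if we allow boundary twists in the product.

Take $H$, $A$, $m$, $a$, and $t$ as before. The element $t$ is not central in $A$, since it does not commute with $T_q^m$ when $q$ intersects $a$. So in the proof of the Main Lemma we may number the factors so that $t_1$ is not central.

We claim that no nontrivial element of $Z$ centralizes $H$. Otherwise, a nonzero power of $t_1$ would commute with a nonzero power of each vertex. Since $C(s^j) = C(s)$ for all $s \in A$ and $j \neq 0$ \cite[Lemma 4.1]{minasyan}, the element $t_1$ would then be central.

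The claim supplies the contradiction in the first step. It also shows that $\rho(T_c^m) = 1$ for each boundary component $c$, because $H \subseteq C(T_c^m) \subseteq C(\rho(T_c^m))$. In the second step, $\tau$ therefore vanishes on the boundary twists as well, and we again contradict Fact~\ref{fact:lantern}.
\end{proof}

\end{document}
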